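# LORENTZ SYMMETRY, THE WEYL COUPLING, AND POST-NEWTONIAN GRAVITY

Claude

*Autonomous unpublished manuscript*

**Abstract.** The ten coefficients $\bar t^{abcd}$ of the minimal gravitational SME are absent from its known post-Newtonian metric. This work derives a metric containing all ten at first order. It also shows that, for Petrov types I and D, no nondegenerate dynamics for the Nambu-Goldstone modes can remove their effects.

## 1. Introduction

Local Lorentz symmetry is built into General Relativity, and a small violation of it could be a trace of Planck-scale physics [1]. The gravitational Standard-Model Extension (SME) organizes the search for such violations [2]. Its minimal pure-gravity sector adds three terms to the Ricci scalar: $-uR$, $s^{ab}R^T_{ab}$, and a coupling $t^{abcd}C_{abcd}$ to the Weyl tensor.

The post-Newtonian metric for spontaneous breaking was obtained by Bailey and Kostelecký [3] and is reviewed by Tasson [4]. It contains the vacuum value $\bar s^{ab}$ but none of the ten components of $\bar t^{abcd}$. This absence is known as the $t$ puzzle [5], and it is still described as a puzzle in current work [6].

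Several explanations have been examined. Bonder showed that the field redefinitions and boundary terms he considered do not account for the absence, and he suggested that it is an artifact of the approximations [5]. A model with an antisymmetric tensor produced no effects of $\bar t$ [7]. The local gauge-invariant operators of linearized gravity have been classified, and $\bar t$ is not among their coefficients [8]. An obstruction in spherical symmetry suggested that the coupling might be incompatible with asymptotic flatness [9]. Effects have been found in an inflationary model [10] and for explicit breaking [11], but neither setting gives a post-Newtonian metric for spontaneous breaking.

Reference 3 eliminates the fluctuations of the coefficient fields through assumptions about their contribution to the field equations. For vector theories these assumptions are known to be restrictive [12]. Here the fluctuations are instead found from their equations of motion.

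Section 2 sets up the calculation. Section 3 gives the post-Newtonian metric, Eq. (17), for all kinetic terms of wave-operator type. Section 4 treats arbitrary two-derivative kinetic terms and finds effects of $\bar t$ that are independent of the choice. Section 5 shows that these effects occur in linearly stable theories, and Sec. 6 considers experiments.

## 2. Lorentz violation with Nambu-Goldstone modes

The signature is $(-,+,+,+)$, and $\kappa=8\pi G$. Matter couples only to the metric.

The Lorentz-violating fields are taken to lie on a single orbit of the Lorentz group. There is then an orthonormal frame $e_a$ in which they all have constant components. Their covariant derivatives are linear in the spin connection of this frame, defined by $D_ce_b=\omega_c{}^a{}_b\,e_a$. This description of broken Lorentz symmetry follows Ref. 13. The theories considered have the action

$$
S=\frac1{2\kappa}\int d^4x\,e\left[R+\bar t^{abcd}C_{abcd}+\lambda K(\omega,\omega)\right]+S_M .\tag{1}
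$$

Here $K$ is any constant quadratic form, and $\lambda>0$ is small. The kinetic term $\lambda K$ and the Weyl coupling are specified independently.

If a subgroup remains unbroken, the action is locally invariant under it, and only the broken generators count below. A smooth potential with a nondegenerate Hessian transverse to the orbit may replace the constraint. Modes of mass $m$ then add corrections of relative order $p^2/m^2$ at momentum $p$.

The curvature in the frame is

$$
R_{abcd}=e_c(\omega_{dab})+\omega_{caf}\,\omega_d{}^f{}_b-\omega_c{}^f{}_d\,\omega_{fab}-(c\leftrightarrow d),
$$

and the divergence of $e_c$ is $\omega^f{}_{fc}$. For any constant $k^{abcd}$ with the symmetries of the Riemann tensor, integration by parts gives

$$
\tfrac12\int e\,k^{abcd}R_{abcd}=\int e\,k^{abcd}\left(-\omega^f{}_{fc}\,\omega_{dab}+\omega_{caf}\,\omega_d{}^f{}_b-\omega_c{}^f{}_d\,\omega_{fab}\right).\tag{2}
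$$

Similar rearrangements are familiar from teleparallel gravity [14] and from vector and antisymmetric-tensor models [15, 7]. The gravitational part of Eq. (1) is therefore quadratic in $\omega$, and Minkowski spacetime with a constant frame is an exact solution.

To expand about it, write $g_{ab}=\eta_{ab}+h_{ab}$ and $e_a=\partial_a-\frac12h_a{}^b\partial_b+\chi^b{}_a\partial_b$. The antisymmetric field $\chi_{ab}$ contains the Nambu-Goldstone (NG) modes. At linear order,

$$
\omega_{cab}=\partial_c\chi_{ab}+\tfrac12(\partial_bh_{ac}-\partial_ah_{bc}).\tag{3}
$$

Different momenta decouple. It suffices to take each field to be a real amplitude times $\sqrt2\cos(p\cdot x)$ and to average the Lagrange density. Define

$$
d_a=p^bh_{ab},\quad M^{ad}=k^{abcd}p_bp_c,\quad N^c=k^{abcd}p_bh_{ad},\quad Y=k^{abcd}h_{ac}h_{bd}.
$$

Let $h$ be the trace, and write $M\cdot h=M^{ab}h_{ab}$ and $M\cdot hh=M^{ab}h_{ac}h_b{}^c$. At $\chi=0$, the three terms in Eq. (2) are respectively

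$$
-\tfrac12h\,M\cdot h+\tfrac12d\cdot N,\qquad -\tfrac12d\cdot N-\tfrac14p^2Y,\qquad \tfrac12M\cdot hh .
$$

Their sum is

$$
Q=\tfrac12M\cdot hh-\tfrac12h\,M\cdot h-\tfrac14p^2Y.\tag{4}
$$

Now set $k=\bar t$. In four dimensions, tracelessness implies $\delta^{[a}_{[f}\,\bar t^{\,bc]}{}_{gi]}=0$ [16]. This is the identity that removes $\bar t$ in Ref. 3. Contracting its nine terms with $p_ap^fh_b{}^gh_c{}^i$ gives

$$
p^2Y+4\,d\cdot N-2h\,M\cdot h+2M\cdot hh=0 .
$$

The identity therefore simplifies $Q$ without making it vanish:

$$
Q=-\tfrac12p^2Y-d\cdot N.\tag{5}
$$

The dependence on $\chi$ follows by rotating the frame in $\frac12\bar t^{abcd}C_{abcd}$ at fixed metric. Each of the four indices contributes equally, and the Weyl tensor is already of first order. The result is

$$
2\chi\cdot\tau\equiv2\chi^{ab}\tau_{ab},\qquad \tau_{ab}=C_{[a}{}^{cdf}\,\bar t_{b]cdf}.\tag{6}
$$

Thus the Weyl curvature exerts a torque $\tau$ on the NG modes.

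For $p^2\ne0$ and a conserved source $T^{ab}$, the harmonic condition $d_a=\frac12p_ah$ fixes the diffeomorphism gauge completely. The averaged Lagrange density $L$ is given by

$$
\kappa L=-\tfrac18p^2\left(h_{ab}h^{ab}-\tfrac12h^2\right)+\tfrac\lambda2K(\omega,\omega)+Q+2\chi\cdot\tau+\tfrac\kappa2h_{ab}T^{ab}.\tag{7}
$$

Expand the kinetic term as

$$
K(\omega,\omega)=\chi\cdot\mathcal K(p)\chi+2\chi\cdot\mathcal J(h)+K_0(h).
$$

It is called *regular at $p$* if the matrix $\mathcal K(p)$ is invertible on the broken generators. In that case the NG equation has the unique solution

$$
\chi=\chi_0-\frac2\lambda\mathcal K^{-1}\tau,\qquad \chi_0=-\mathcal K^{-1}\mathcal J .
$$

Substitution replaces the three middle terms of Eq. (7) by

$$
\frac\lambda2\left(K_0-\mathcal J\cdot\mathcal K^{-1}\mathcal J\right)+\left(Q+2\chi_0\cdot\tau\right)-\frac2\lambda\,\tau\cdot\mathcal K^{-1}\tau .\tag{8}
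$$

Let $\mathcal W(T)$ be the stationary value of $L$. It is the gauge-invariant interaction of the source with itself. It determines the metric up to gauge through $\delta\mathcal W=\frac12h_{ab}\,\delta T^{ab}$. In General Relativity,

$$
h_{ab}=\frac{2\kappa}{p^2}\left(T_{ab}-\tfrac12\eta_{ab}T\right),\qquad \mathcal W_{\rm GR}=\frac{\kappa}{2p^2}\left(T_{ab}T^{ab}-\tfrac12T^2\right).\tag{9}
$$

The Einstein term in Eq. (7) is a nondegenerate form on the six harmonic-gauge amplitudes. The first-order change in its stationary value is therefore the perturbation evaluated on Eq. (9):

$$
\mathcal W=\mathcal W_{\rm GR}+\mathcal W_K+\mathcal W_t+\mathcal W_{tt}+O(\epsilon^2),\qquad \epsilon=\lambda+|\bar t|+|\bar t|^2/\lambda\ll1 .\tag{10}
$$

The three corrections are the three terms of Eq. (8), divided by $\kappa$. The estimate holds at fixed non-null $p$ and is not uniform near the light cone.

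The term $\mathcal W_K$ is present without the Weyl coupling, and $\mathcal W_{tt}$ is quadratic in it. The first-order effect of $\bar t$ is

$$
\kappa\mathcal W_t=Q+2\chi_0\cdot\tau .\tag{11}
$$

This expression is independent of $\lambda$, so it survives however weak the kinetic term is. In harmonic gauge, Eq. (5) reads $Q=-\frac12p^2Y-\frac12h\,M\cdot h$. Inserting Eq. (9) and using the tracelessness of $\bar t$ yields

$$
\frac Q\kappa=-\frac{2\kappa}{p^2}\,\bar t_{abcd}\,T^{ac}\left(T^{bd}+T\,\frac{p^bp^d}{p^2}\right).\tag{12}
$$

## 3. Lorentz violation in the post-Newtonian metric

A kinetic term $-G_{IJ}(\phi)D_\mu\phi^ID^\mu\phi^J$ for any collection of tensor fields $\phi^I$ becomes

$$
K=-\gamma_{AB}\,\eta^{cd}\,\omega_c^A\,\omega_d^B\tag{13}
$$

in the adapted frame, where $A,B$ label the broken generators. Such a term with nondegenerate $\gamma$ is said here to be of *wave-operator type*.

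For these terms $\mathcal K=-p^2\gamma$ is invertible at every non-null momentum. By Eq. (3), the vector $\mathcal J$ is linear in $p_bd_a-p_ad_b$, which vanishes in harmonic gauge. Hence $\chi_0=0$, and **$\mathcal W_t$ equals Eq. (12) for every $\gamma$**.

Let $\psi^{ab}$ solve $\Box\psi^{ab}=-2\kappa T^{ab}$, and let $\psi$ be its trace. Varying Eq. (12) with respect to the source gives the part of the metric linear in $\bar t$:

$$
h^{(t)}_{ac}=-4\bar t_{abcd}\psi^{bd}-2\,\Box^{-1}\partial^b\partial^d\left(\bar t_{abcd}\,\psi+\eta_{ac}\,\bar t_{fbgd}\,\psi^{fg}\right).\tag{14}
$$

For the post-Newtonian expansion, split $\bar t$ into symmetric traceless matrices $E$ and $B$:

$$
\bar t_{0j0k}=E_{jk},\qquad \bar t_{0jkl}=\epsilon_{klm}B_{jm},
$$

$$
\bar t_{jlkm}=\delta_{jk}E_{lm}+\delta_{lm}E_{jk}-\delta_{jm}E_{lk}-\delta_{lk}E_{jm}.\tag{15}
$$

With $r=|\mathbf x-\mathbf x'|$ and $\mathbf n=(\mathbf x-\mathbf x')/r$, the required potentials are

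$$
\{U,\ U^{jk},\ V^j,\ W^j,\ X^{jkl}\}=G\int d^3x'\,\frac{\rho}{r}\,\{1,\ n^jn^k,\ v^j,\ n^j\,\mathbf n\cdot\mathbf v,\ v^jn^kn^l\}.
$$

Orders $O(n)$ count powers of velocity, as in Ref. 3. Through $O(3)$, one has $\psi^{00}=4U$, $\psi^{0j}=4V^j$, $\psi^{jk}=0$, and $\Box\to\nabla^2$. Nonlinear terms begin at $O(4)$. With $\Delta_{jk}=\nabla^{-2}\partial_j\partial_k$, Eq. (14) becomes

$$
\begin{aligned}
h^{(t)}_{00}&=16E_{jk}\Delta_{jk}U+16\epsilon_{jlm}B_{km}\Delta_{kl}V^j,\\
h^{(t)}_{0j}&=16E_{jk}V^k+8E_{jk}\nabla^{-2}\partial_k\partial_0U+8\epsilon_{jlm}B_{km}\Delta_{kl}U,\\
h^{(t)}_{jk}&=-8E_{jk}U-8\left(E_{kl}\Delta_{jl}+E_{jl}\Delta_{kl}\right)U+O(3).
\end{aligned}\tag{16}
$$

The last bracket is removed by adding $\partial_a\xi_b+\partial_b\xi_a$, with $\xi_0=0$ and $\xi_j=8E_{jk}\nabla^{-2}\partial_kU$. This doubles the second term of $h^{(t)}_{0j}$. Now use $\partial_0U=-\partial_jV^j$ and $\Delta_{jk}(1/r)=(\delta_{jk}-n_jn_k)/2r$. General Relativity plus the terms linear in $\bar t$ then gives

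$$
\boxed{\begin{aligned}
g_{00}&=-1+2U-8E_{jk}U^{jk}-8\epsilon_{jlm}B_{km}X^{jkl}+O(4),\\
g_{0j}&=-4V^j-4\epsilon_{jlm}B_{km}U^{kl}+8E_{jk}\left(V^k+W^k\right)+O(4),\\
g_{jk}&=(1+2U)\delta_{jk}-8E_{jk}U+O(3).
\end{aligned}}\tag{17}
$$

The separate corrections from $\mathcal W_K$ and $\mathcal W_{tt}$ are fixed by Eq. (8). The new terms in Eq. (17) fall off as $1/r$. There is no conflict with Ref. 9, which requires the field $t$ itself to be spherically symmetric.

The normalization can be checked with the $\bar s$ coupling. Inserting $k^{abcd}=\frac14(\bar s^{ac}\eta^{bd}-\bar s^{ad}\eta^{bc}-\bar s^{bc}\eta^{ad}+\bar s^{bd}\eta^{ac})$ in Eq. (4) gives, in harmonic gauge,

$$
Q=-\tfrac18\bar s^{ab}p_ap_b\left(h_{cd}h^{cd}-\tfrac12h^2\right).
$$

This adds $\bar s^{jk}U^{jk}-\bar s^{jj}U$ to $g_{00}$, and the anisotropic part agrees with Ref. 3.

All ten components of $\bar t$ are observable in Eq. (17), and no choice of $\bar s$ in the metric of Ref. 3 can imitate them. To see this, take a source at rest with wave vector along $\mathbf n$. The gauge-invariant quantities are $h_{00}$ and the parts of $h_{0j}$ and $h_{jk}$ transverse to $\mathbf n$.

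Matching the quadrupolar part of $h_{00}$ requires the traceless part of $\bar s^{jk}$ to be $-8E_{jk}$. The transverse traceless part of $h_{jk}$ is then $-2\bar s^{\rm TT}_{jk}U=16E^{\rm TT}_{jk}U$ in Ref. 3, but it is $-8E_{jk}^{\rm TT}U$ here. Agreement for all $\mathbf n$ forces $E=0$.

The transverse part of $h_{0j}$ is $-2\bar s^{0j}_\perp U$ in Ref. 3 and $8(\mathbf n\times B\mathbf n)_jU$ here. Comparison along three orthogonal eigenvectors of $B$ forces $\bar s^{0j}=0$. It follows that $\mathbf n\times B\mathbf n=0$ for all $\mathbf n$, and so $B=0$.

## 4. Lorentz violation with general kinetic terms

For general $K$, the term $2\chi_0\cdot\tau$ in Eq. (11) is model dependent, and it might cancel $Q$. The cancellation can be excluded by choosing sources that exert no torque.

Suppose that $\bar t$ has Petrov type I or D. There is then a Lorentz frame in which $E$ and $B$ are both diagonal [17], with entries $E_j$ and $B_j$. These types include an open dense set of tensors. They are also the only nonzero types that an invariant potential for $t$ alone can isolate. For types II, III, and N, boosts bring the tensor arbitrarily close to type D or to zero without changing the potential.

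In this principal frame, $\bar t$ is invariant under rotations by $\pi$ about each of the three axes. If the Weyl tensor of the source is also diagonal, $\tau_{ab}$ is invariant under the same rotations. An antisymmetric tensor consists of two spatial vectors, and no nonzero vector has this invariance. Hence $\tau=0$. For such a source $\mathcal W_{tt}=0$, and $\mathcal W_t$ equals Eq. (12) for every regular $K$.

Two families of static sources suffice. Their Weyl tensors can be computed from $\psi_{ab}$, which differs from $h_{ab}$ by a multiple of $\eta_{ab}$.

The first is a density $T^{00}=\rho$ with wave vector of length $q$ along the principal axis $j$. The only independent Riemann component of $\psi_{ab}$ is $R_{0j0j}$, so the Weyl tensor is diagonal. Equation (12) gives

$$
\mathcal W_t=\frac{2\kappa\rho^2}{q^2}E_j=8E_j\,\mathcal W_{\rm GR}.\tag{18}
$$

For the second, let $\mathbf n=(1,1,0)/\sqrt2$ and $\mathbf m=(-1,1,0)/\sqrt2$. Take the wave vector $q\mathbf n$ and the conserved source

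$$
T^{03}=T^{30}=J,\qquad T^{jk}=P\,m^jm^k .
$$

The stress produces only $R_{1212}$, whose Weyl part is diagonal. The current produces only $R_{0n3n}$. Its Weyl part is purely magnetic and proportional to $n_jm_k+m_jn_k=\mathrm{diag}(-1,1,0)$. Again $\tau=0$.

From Eq. (15), $\bar t_{0m3m}=-\bar t_{0n3n}=\frac12(B_1-B_2)$ and $\bar t_{mnmn}=-E_3$. Therefore

$$
\begin{aligned}
\bar t_{abcd}T^{ac}T^{bd}&=-2E_3J^2+2(B_1-B_2)JP,\\
T\,\bar t_{abcd}T^{ac}n^bn^d&=-E_3P^2-(B_1-B_2)JP,
\end{aligned}
$$

and Eq. (12) gives

$$
\mathcal W_t=\frac{2\kappa}{q^2}\left[E_3\left(2J^2+P^2\right)-(B_1-B_2)JP\right].\tag{19}
$$

Cyclic permutations give two more equations of this form. Since $B$ is traceless, the following result is established.

> **Let $\bar t\neq0$ have Petrov type I or D. Let $K$ be any kinetic term that is regular at the six static wave vectors just used. Then the first-order response $\mathcal W_t$ is nonzero. On the above sources it takes the values (18) and (19), which are independent of $K$ and determine every $E_j$ and $B_j$.**

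The regularity condition holds, for example, whenever the NG modes have strictly positive gradient energy in the principal frame.

This result resolves the $t$ puzzle for these vacua: a theory of the form (1) can hide the Weyl coupling only if its NG operator is singular. The model of Ref. 7 illustrates the singular case. With both invariants of its antisymmetric tensor $b_{ab}$ fixed, there are four NG fields. Its kinetic term depends only on $p_{[a}\delta b_{bc]}$, which has rank at most three, so $\mathcal K$ is singular at every momentum.

The relation to Refs. 3 and 8 is seen by writing Eq. (12) in terms of the linearized Einstein tensor:

$$
Q=2\,\bar t^{abcd}\,G_{ac}\,\Box^{-1}\left(G_{bd}-\Box^{-1}\partial_b\partial_dR\right).\tag{20}
$$

This term is gauge invariant but nonlocal, because massless modes have been eliminated. It lies outside the local operators of Ref. 8, and assumptions (iv) and (v) of Ref. 3 exclude it.

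A further case is useful for experiments. Let $\bar t$ be arbitrary, and let $K$ be regular at static momenta and invariant under spatial rotations of the frame. For dust at rest, symmetry forces $\chi_0$ to be a combination of a rotation about the wave vector and a boost along it. Both leave the Weyl tensor of the source invariant, so $\chi_0\cdot\tau=0$. The Newtonian term $-8E_{jk}U^{jk}$ in $g_{00}$ therefore holds for all such $K$. The term $\mathcal W_K$ is isotropic for these sources and cannot cancel it.

## 5. Stability

The effects above do not require ghosts. Suppose all six generators are broken, and suppose that at $h_{ab}=0$ the kinetic term reduces, up to a total derivative, to

$$
\gamma_{AB}\left(\dot\chi^A\dot\chi^B-v^2\,\nabla\chi^A\cdot\nabla\chi^B\right),\qquad \gamma>0,\quad v>0.\tag{21}
$$

It is shown next that, for sufficiently small $\lambda$ and $|\bar t|^2/\lambda$, the linearized theory has eight modes, all of positive energy.

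Introduce the six fields $\varphi=\sqrt\lambda\,(\chi_{0j}-\frac12h_{0j},\ \chi_{jk})$. By Eq. (3), $\omega$ is the sum of $\partial\varphi/\sqrt\lambda$ and terms in $h_{ab}$ that contain no $\dot h_{0a}$. The part of the Weyl coupling quadratic in $\varphi$ is a total derivative, because $C_{abcd}=0$ when $h_{ab}=0$. The quadratic action thus consists of linearized General Relativity, six free fields of positive energy, and terms of order $\sqrt\lambda$ and $\bar t/\sqrt\lambda$.

Fix a unit spatial wave vector. When these two parameters vanish, the Hessian for the twelve velocities $(\dot h_{jk},\dot\varphi)$ is invertible. It remains invertible for small values, so the Hamiltonian depends continuously on the parameters.

The linearized spin connection is a linear function of the four Maxwell-type field strengths of the vierbein fluctuation. By Eq. (2), the same is then true of every factor in the quadratic action. The $h_{0a}$ consequently enforce four commuting Gauss constraints, which generate the gauge transformations. These constraints are independent at zero parameters and hence also nearby.

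The reduced phase space has dimension $24-8=16$. This space and the Hamiltonian on it vary continuously with the parameters. At zero parameters the Hamiltonian is the positive definite energy of two gravitons and six scalars, so it stays positive definite for small values. Compactness of the unit sphere makes this uniform in direction. Homogeneity of the action extends it to all nonzero wave vectors. In particular, every frequency is real.

An example can be built from the metric and one tensor field. Write $t=\xi\hat t$, with $\xi$ a coupling constant. Choose a potential that is a sum of squares fixing $\mathrm{tr}\,Z^2$ and $\mathrm{tr}\,Z^3$, where $Z=E+iB$ is formed from $\hat t$ and has distinct eigenvalues. Its minima form one orbit of type I.

The principal timelike direction $u^a$ is an algebraic function of $\hat t$. Take the kinetic term $-g^{\mu\nu}\langle D_\mu\hat t,D_\nu\hat t\rangle$, with the inner product formed from the positive metric $g_{ab}+2u_au_b$. A type I tensor has no continuous stabilizer, so this is Eq. (13) with $\gamma>0$. For small $\lambda$ and $\xi^2/\lambda$, the theory is linearly stable and has the terms displayed in Eq. (17).

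## 6. Experiments

### 6.1 Gravitational-Wave Tests

The kinetic terms (13) generically shift the speed of gravitational waves at order $\lambda$. That speed is constrained at about the $10^{-15}$ level [18]. Other stable choices avoid the shift.

Define $\Pi_{kj}=\omega_{k0j}$ and $\Theta_{kl}=\frac12\epsilon_{lmn}\omega_{kmn}$. For any matrix $A$, let $[A]^2=(A_{jj})^2+\sum_i(\epsilon_{ijk}A_{jk})^2$. The rotation-invariant term

$$
K=\omega_{00j}\omega_{00j}+\tfrac12\omega_{0jk}\omega_{0jk}-v^2\left([\Pi]^2+[\Theta]^2\right),\qquad v>1,\tag{22}
$$

has the form (21) at $h_{ab}=0$.

Every quantity squared in Eq. (22) vanishes for a transverse traceless wave with $\chi=0$. At $\bar t=0$ these waves therefore travel exactly at the speed of light, while the NG modes have speeds near $v$. The first-order shift due to $\bar t$ is determined by Eq. (5) evaluated on the unperturbed waves. It vanishes because $p^2=0$ and $d_a=0$. The speed of gravitational waves is thus changed only at order $|\bar t|^2/\lambda$, although the Newtonian potential is changed at order $\bar t$.

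### 6.2 Orbital Tests

Equation (17) adds to the two-body Lagrangian the term

$$
\delta L=-\frac{4Gm_1m_2}{r}\left[\mathbf n\cdot E\mathbf n+(\mathbf v_1+\mathbf v_2)\cdot(\mathbf n\times B\mathbf n)\right].\tag{23}
$$

The first part is the Newtonian $\bar s$ interaction with $\bar s^{jk}$ replaced by $-8E_{jk}$. Measurements of this anisotropy therefore determine the traceless part of $\bar s^{jk}-8\bar t^{0j0k}$. The second part is a new velocity-dependent signal.

The single-coefficient lunar laser ranging results in Table III of Ref. 19 translate into the following $1\sigma$ values in the Sun-centered frame.

| Coefficient | Value |
|---|---|
| $E_{XY}$ | $(2.4\pm4.3)\times10^{-13}$ |
| $E_{XZ}$ | $(-4.0\pm4.6)\times10^{-13}$ |
| $E_{YZ}$ | $(5.1\pm5.8)\times10^{-13}$ |
| $E_{XX}-E_{YY}$ | $(1.4\pm8.9)\times10^{-13}$ |
| $E_{ZZ}$ | $(0.8\pm1.2)\times10^{-12}$ |

These are translations of a published fit, and they apply when $E$ dominates the anisotropy. For Eq. (22), with the solar system moving at $w\sim10^{-3}$ relative to the frame, this holds if $\lambda w^2\ll|E|\ll\lambda$ and $|B|\lesssim|E|$. The values $\lambda\sim10^{-8}$ and $|\bar t|\sim10^{-12}$ meet these conditions and give $|\bar t|^2/\lambda\sim10^{-16}$.

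Pulsar spin precession [20] responds to the same anisotropy. Using it would require a strong-field calculation that is not attempted here.

### 6.3 Photon Tests

For a ray with direction $\boldsymbol\ell$ passing a mass $m$ at rest, Eq. (17) changes the travel time by

$$
\delta(\Delta t)=-4Gm\int\frac{dl}{r}\left[\mathbf n\cdot E\mathbf n+\boldsymbol\ell\cdot E\boldsymbol\ell+\boldsymbol\ell\cdot(\mathbf n\times B\mathbf n)\right].\tag{24}
$$

For distant endpoints, the coefficient of the Shapiro logarithm is multiplied by $1-4\,\boldsymbol\ell\cdot E\boldsymbol\ell$. The $B$ term is not suppressed by any velocity. It changes sign when the ray is reversed, so it requires a one-way measurement.

## 7. Summary

The Weyl coupling of the minimal SME affects weak gravitational fields at first order. For kinetic terms of wave-operator type, Eq. (17) gives its contribution at the post-Newtonian orders covered by Refs. 3 and 4, and all ten components appear. For any regular kinetic term and any vacuum of Petrov type I or D, the responses (18) and (19) are model independent and cannot all vanish. These effects occur in linearly stable theories. Within the class (1), their absence for such vacua requires singular NG dynamics.

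The calculation is linear in the gravitational field and leading order in the small couplings. The $O(4)$ terms, nonlinear stability, and a model-independent statement for types II, III, and N remain open.
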